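# Near-optimal multiple testing and design for any number of hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trial with several hypotheses should be analysed with the most powerful procedure that controls the family-wise error rate, and sized accordingly. Among monotone procedures, this problem has been solved for two hypotheses. We treat any number $K$ of independent hypotheses, with unequal effects, priors and priorities. We show that the attainable powers are governed by an explicit norm on $\mathbb R^K$, so that a convex program in $K+1$ variables gives both a procedure and a bound on all its competitors. For normal means, an adaptive Bonferroni rule at level $e\alpha\{1+O(\alpha)\}$ matches any monotone level $\alpha$ procedure, hypothesis by hypothesis, for all powers up to $1-\alpha$. The constant $e$ in the norm bound is sharp. At level $\alpha$ itself, the optimal power can be approached to any fixed accuracy by solving polynomially many convex programs. For design, we determine the minimal sample size up to an additive term per population that does not depend on $K$. All these guarantees hold for every finite $K$.

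## 1 Introduction

The planner of a confirmatory trial must fix the test and the sample size in advance. With one hypothesis, the Neyman–Pearson lemma settles both choices. With $K$ hypotheses, the test must control the family-wise error rate (FWER) whichever hypotheses are true and however large the other effects are. The planner would like a good procedure, and also an assurance that no other procedure is much better.

One approach is to optimize within a small class. Spjøtvoll (1972) and Dobriban et al. (2015) optimize the weights of the Bonferroni procedure. Lehmann et al. (2005) prove maximin properties of stepwise procedures under a strong monotonicity condition. Such results leave open how much is lost by the choice of class.

A second approach is to improve a given procedure, by closed testing (Goeman et al., 2021) or by estimating the number of true null hypotheses (Hochberg and Benjamini, 1990; Finner and Gontscharuk, 2009; Guo, 2009). This does not tell us how far the result is from the best procedure.

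A third approach is to solve the optimization problem directly. Rosenblum et al. (2014) and Rosset et al. (2022) do so for two or three hypotheses. Dubey and Huo (2026) reach larger $K$ for exchangeable hypotheses, with the error constraints imposed at one specified alternative density. Heller et al. (2023) require the procedure to be *weakly monotone*, meaning that smaller $p$-values never lead to fewer rejections. They solve the resulting problem for $K=2$, without exchangeability, and pose the extension to $K>2$. Li and Dong (2026) treat minimax regret for $K=2$. For general $K$, Karmakar et al. (2025) reduce error control to $2^K-1$ constraints. They note that they cannot find the optimum in general, and propose a bottom-up construction instead.

We bound the power of every weakly monotone procedure, for every $K$, and construct procedures that come close to the bound. In § 2 we state the problem. In § 3 we solve it in two senses: by an explicit rule, up to a factor of about $e$ in the level; and at the exact level, up to an arbitrarily small loss of power. We also show that among symmetric procedures a single rule is uniformly most powerful up to a constant factor in the level. In § 4 we evaluate the bounds, in § 5 we turn to sample sizes, and § 6 is a discussion.

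### 1.1 Motivating example: a study with many populations

Suppose a treatment is tested in $K=100$ disjoint populations at one-sided FWER level $\alpha=0.025$. Each test would have power 85% on its own. The Bonferroni procedure has power 32%. Consider instead the rule

$$
\text{reject hypothesis } i \quad\text{if}\quad p_i\le \frac{\alpha u}{1+\#\{j\ne i: p_j>1-u\}}, \tag{1.1}
$$

with $u=0.6$. This is an adaptive Bonferroni rule of the kind studied by Guo (2009).

If the treatment works in every population, our results show that (1.1) has power of at least about 77%. If it works in each population with probability one half, they show that (1.1) has power of at least 38%, and that no weakly monotone procedure has average power above about 39%. In the second scenario, therefore, a search for a better procedure could gain about one percentage point.

## 2 The elements of the problem for $K$ hypotheses

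We observe independent $p$-values $\mathbf p=(p_1,\ldots,p_K)$. A null $p$-value is uniform at the boundary of the null hypothesis, and stochastically at least as large elsewhere. As in Heller et al. (2023), each alternative contains parameter values that make its $p$-value arbitrarily small in probability. A procedure is a nonrandomized measurable map $\mathbf D:[0,1]^K\to\{0,1\}^K$, where $D_i=1$ means that hypothesis $i$ is rejected.

### 2.1 The power objective

At the planning stage, hypothesis $i$ is taken to be false with probability $\rho_i\in[0,1]$, independently of the others. If it is false, $p_i$ has a continuous concave distribution function $\gamma_i$ with $\gamma_i(0)=0$. Concavity holds under a monotone likelihood ratio. Write

$$
G_i(v)=(1-\rho_i)v+\rho_i\gamma_i(v),\qquad F_i(u)=1-G_i(1-u).
$$

Thus $F_i(u)$ is the planning probability that $p_i>1-u$.

The main example is the *normal means problem*,

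$$
\gamma_i(t)=\Phi\{\theta_i-z(t)\},\qquad \theta_i\ge0,\qquad z(t)=\Phi^{-1}(1-t).
$$

We write $\bar\Phi=1-\Phi$. Since $\bar\Phi(x)e^{x^2/2}$ is decreasing,

$$
z(t/A)^2\le z(t)^2+2\log A\qquad(0<t\le1/2,\ A\ge1). \tag{2.1}
$$

Let $\mathrm{pow}_i(\mathbf D)$ be the probability that $D_i=1$ when $p_i\sim\gamma_i$ and $p_j\sim G_j$ for $j\neq i$. Our objective is

$$
\Pi(\mathbf D)=\sum_{i=1}^K a_i\,\mathrm{pow}_i(\mathbf D),\qquad a_i\ge0,\quad \sum_i a_i=1 .
$$

Equal weights and $\rho_i=1$ give the average power $\Pi_{avg}$. Equal weights and $\rho_i=0$ give $\Pi_1$, the power when exactly one null hypothesis is false. Weights proportional to $\rho_i$ give the normalized expected number of true discoveries in the two-group model. The probability $\Pi_{any}$ of at least one true discovery is treated in Remark 3.1.

### 2.2 The constraints and the restriction on the decision rule

A procedure is *weakly monotone* if each $D_i$ is nonincreasing in every coordinate. For $I\subseteq\{1,\ldots,K\}$, let $\mathbf U^I$ have independent uniform coordinates in $I$ and zeros elsewhere. A weakly monotone procedure controls the FWER in the strong sense if

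$$
\mathbb P\{D_i(\mathbf U^I)=1\text{ for some }i\in I\}\le\alpha\qquad\text{for all }I. \tag{2.2}
$$

Conversely, strong control implies (2.2) once $\mathbf D$ is defined at zero coordinates by its limit: let the non-null effects grow (see also Karmakar et al., 2025). Denote by $\mathcal D_\alpha$ the class of weakly monotone procedures that satisfy (2.2).

Such a procedure rejects hypothesis $i$ when $p_i$ is below the threshold

$$
\tau_i(\mathbf p_{-i})=\int_0^1D_i(\mathbf p)\,dp_i,
$$

and retains it when $p_i$ is above. The function $\tau_i$ is nonincreasing. Let $\bar\tau_i$ be its mean when $p_j\sim G_j$. Jensen's inequality, and (2.2) with $I=\{i\}$, give

$$
\mathrm{pow}_i(\mathbf D)=\mathbb E\gamma_i(\tau_i)\le\gamma_i(\bar\tau_i),\qquad \bar\tau_i\le\alpha. \tag{2.3}
$$

### 2.3 Formulation as an optimization problem

The problem of Heller et al. (2023) is to find

$$
\Pi^*(\alpha)=\sup_{\mathbf D\in\mathcal D_\alpha}\Pi(\mathbf D). \tag{2.4}
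$$

By monotonicity, this is also the maximin problem over all effects at least as large as the planned ones.

We assume throughout that $0<\alpha\le0.1$, and put

$$
\kappa=\frac{1-\sqrt{1-8\alpha}}4=\alpha+O(\alpha^2).
$$

Then $\kappa=\alpha+2\kappa^2$ and $\kappa<1/7$. For $\alpha=0.025$ we have $\kappa=0.0264$ and $e\kappa/\alpha=2.87$.

## 3 The case of general $K$

In § 3.1 we construct the rule, and in § 3.2 we compare it with all of $\mathcal D_\alpha$. In § 3.3 we remove the loss in the level. In § 3.4 we relate the results to existing procedures.

As $u$ runs over $[0,1)$, the ratio $u/G_j(1-u)$ increases continuously from $0$ to $\infty$. We may therefore define $\Psi_j$ on $[0,\infty)$ by

$$
\Psi_j\left(\frac{u}{G_j(1-u)}\right)=\frac{F_j(u)}{G_j(1-u)}=\frac1{G_j(1-u)}-1. \tag{3.1}
$$

The following lemma is proved in Appendix A.

**Lemma 3.1.** *The function $\Psi_j$ is convex, $0\le\Psi_j(x)\le x$, and $\Psi_j(x)/x\to1$ as $x\to\infty$. For $\mu\in[0,1]$ and $d\ge0$, the inequality $\Psi_j(x)\ge\mu x-d$ holds for all $x\geq0$ if and only if*

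$$
1-\mu u\ge(1-d)\,G_j(1-u)\qquad\text{for all }u\in[0,1]. \tag{3.2}
$$

We call such a pair $(\mu,d)$ *admissible* for $j$. Because $\Psi_j$ is convex and $0\le\Psi_j(x)\le x$, every supporting line at a point $x>0$ is admissible. At $x=0$ we use the pair $(0,0)$.

For $\mathbf t\in[0,\infty)^K$ define

$$
f(\mathbf t,\Delta)=\Delta+\sum_{j=1}^K\Delta\,\Psi_j(t_j/\Delta),\qquad
\|\mathbf t\|=\min_{\Delta\ge0}f(\mathbf t,\Delta), \tag{3.3}
$$

where $f(\mathbf t,0)=\sum_jt_j$ by continuity. The function $f$ is jointly convex and positively homogeneous. Hence $\|\mathbf t\|$ is convex, homogeneous and nondecreasing in each coordinate. It is an Orlicz-type norm in Amemiya's form (Musielak, 1983). The Bonferroni constraint is $\sum_j t_j\le\alpha$, and we shall replace it by the weaker constraint $\|\mathbf t\|\le\alpha$.

### 3.1 An adaptive procedure with strong FWER control

Define the concave *guaranteed power* function

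$$
\underline\gamma_i(t)=
\begin{cases}
\gamma_i\big(\min\{t,\bar\Phi(\theta_i/2)\}\big)&\text{in the normal means problem},\\[2pt]
\tfrac34\gamma_i(t)&\text{otherwise}.
\end{cases}
$$

For normal means, $\gamma_i(t^*)=1-t^*$ at $t^*=\bar\Phi(\theta_i/2)$, and so

$$
\underline\gamma_i(t)\ge\min\{\gamma_i(t),1-t\}. \tag{3.4}
$$

The algorithm at a level $\alpha'\in(0,1)$ is as follows.

1. Choose target thresholds $\mathbf t\geq 0$ and $\Delta\geq0$ by solving the convex program
$$
\text{maximize }\sum_ia_i\underline\gamma_i(t_i)\quad\text{subject to}\quad f(\mathbf t,\Delta)\le\alpha'. \tag{3.5}
$$
2. Discard the hypotheses with $t_j=0$. For the others, solve $u_j/G_j(1-u_j)=t_j/\Delta$ for $u_j$, taking $u_j=1$ if $\Delta=0$. Put $b_j=t_j/u_j$.
3. Once the data are observed, reject hypothesis $i$ if
$$
p_i\le T_i=\frac{\alpha'\,t_i}{b_i+\sum_{j\ne i}b_j\,\mathbb I(p_j>1-u_j)}. \tag{3.6}
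$$

For fixed $\Delta$, program (3.5) is separable and has one constraint. The denominator in (3.6) is a version of the estimator of Storey et al. (2004), weighted as in Ramdas et al. (2019), with a separate cutoff for each hypothesis. Its validity follows from a familiar argument. The new elements are the choice of weights and cutoffs, and the comparison in § 3.2.

**Theorem 3.1.** *For any $(\mathbf t,\Delta)$ with $f(\mathbf t,\Delta)\le\alpha'$, rule (3.6) belongs to $\mathcal D_{\alpha'}$, and its power for hypothesis $i$ is at least $\underline\gamma_i(t_i)$.*

In particular, error control does not depend on the planning model being correct.

*Proof.* The rule is weakly monotone. Let $B_j=\mathbb I(p_j>1-u_j)$ and $H=\sum_jb_jB_j$. If $p_i$ is uniform, then $t_i=\mathbb E(b_iB_i)$, and $B_i$ is independent of the denominator in (3.6). With the convention $0/0=0$, it follows that

$$
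\mathbb P(p_i\le T_i)=\mathbb ET_i=\alpha'\,\mathbb E(b_iB_i/H).
$$

Summing over $i\in I$ gives (2.2) at level $\alpha'$.

Now consider the planning model. For $\Delta>0$, (3.1) gives

$$
b_i=\Delta\{1+\Psi_i(t_i/\Delta)\},\qquad \mathbb E(b_jB_j)=\Delta\Psi_j(t_j/\Delta).
$$

So the denominator in (3.6) has mean $f(\mathbf t,\Delta)\le\alpha'$. The same holds for $\Delta=0$. Therefore

$$
\mathbb E(1/T_i)\le1/t_i. \tag{3.7}
$$

Put $Y=t_i/T_i$, so that $\mathbb EY\le1$. Concavity gives

$$
\gamma_i(T_i)\ge\gamma_i(t_i)\min(1,1/Y)\ge\gamma_i(t_i)(1-Y/4),
$$

and the power is at least $\frac34\gamma_i(t_i)$.

For normal means, drop the index $i$. Let $\beta(x)=1-\gamma(1/x)$, $z=z(1/x)$ and $t^*=\bar\Phi(\theta/2)$. Log-concavity of $\bar\Phi$ gives

$$
\beta(x)/x=\bar\Phi(z)\bar\Phi(\theta-z)\le t^{*2},
$$

with equality at $x=1/t^*$. Also $\beta'(x)=\bar\Phi(z)^2e^{\theta z-\theta^2/2}$, which equals $t^{*2}$ at $x=1/t^*$. For $x\ge1/t^*$ we have $z\ge\theta/2$, and

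$$
\frac{d}{dz}\log\beta'=\theta-2\,\frac{\Phi'(z)}{\bar\Phi(z)}<\theta-2z\le0 .
$$

Let $\hat\beta(x)$ equal $t^{*2}x$ for $x\le1/t^*$, and $\beta(x)$ for larger $x$. We have shown that $\hat\beta$ is an increasing concave majorant of $\beta$. By Jensen's inequality and (3.7), the type II error is at most $\hat\beta(1/t)\le1-\gamma(\min\{t,t^*\})$. ∎

### 3.2 A bound for all weakly monotone procedures

Our main result is the converse.

**Theorem 3.2.** *Let $\mathbf D\in\mathcal D_\alpha$ have mean thresholds $\bar{\boldsymbol\tau}$. For all admissible pairs $(\mu_j,d_j)$, $j=1,\ldots,K$,*

$$
\sum_{j}\mu_j\bar\tau_j\le\kappa\exp\Big(\sum_jd_j\Big), \tag{3.8}
$$

*and consequently*

$$
\|\bar{\boldsymbol\tau}\|\le e\kappa. \tag{3.9}
$$

*In the normal means problem, there is therefore a rule $\mathbf D'$ of the form (3.6), at level $e\kappa$, such that*

$$
\mathrm{pow}_i(\mathbf D')\ge\min\{\mathrm{pow}_i(\mathbf D),\,1-\alpha\}\qquad\text{for every }i.
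$$

*For general concave $\gamma_i$, there is such a rule with $\mathrm{pow}_i(\mathbf D')\ge\frac34\mathrm{pow}_i(\mathbf D)$ for every $i$.*

The idea is to plant a random set of true null hypotheses and set the remaining $p$-values to zero. If the set is sparse enough, then with substantial probability the planted data are at least as favourable as data from the planning model. A monotone procedure must then use thresholds at least as large, and it pays for them in false rejections.

*Proof.* We use the following lemma, proved in Appendix B. Its second part is needed in § 3.3.

**Lemma 3.2.** *Let $\mathbf D\in\mathcal D_\alpha$.*

*(a) For every $I$, $\ \mathbb E\sum_{i\in I}D_i(\mathbf U^I)\le\kappa$.*

*(b) For $\eta\in(0,1)$, the procedure that rejects when $p_i\le(1-\eta)\tau_i(\mathbf p_{-i})$ belongs to $\mathcal D_{\alpha-\eta\alpha/5}$.*

*Step 1: proof of (3.8).* Put $r_j=(1-e^{-d_j})/d_j$, with $r_j=1$ if $d_j=0$. This kind of attenuation is familiar from contention resolution in combinatorial optimization (see Chekuri et al., 2014). Since $r_j\leq 1$ and $\Psi_j\ge0$, the pair $(r_j\mu_j,r_jd_j)$ is admissible.

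Form a random set $I$ by including each $j$ independently with probability $r_j\mu_j$, and let $\mathbf p'=\mathbf U^I$. The coordinates of $\mathbf p'$ are independent. By (3.2),

$$
\mathbb P(p_j'\le v)=1-r_j\mu_j(1-v)\ge e^{-d_j}G_j(v)\qquad(0\le v\le1).
$$

Integrating over level sets gives $\mathbb E\varphi(p_j')\ge e^{-d_j}\int\varphi\,dG_j$ for every nonnegative nonincreasing $\varphi$. Apply this to $\tau_i$, one coordinate at a time, to obtain

$$
\mathbb E\tau_i(\mathbf p'_{-i})\ge\bar\tau_i\exp\Big(-\sum_{j\ne i}d_j\Big).
$$

Averaging Lemma 3.2(a) over $I$ now gives

$$
\kappa\ge\sum_ir_i\mu_i\,\mathbb E\tau_i(\mathbf p'_{-i})
\ge\exp\Big(-\sum_jd_j\Big)\sum_ir_ie^{d_i}\mu_i\bar\tau_i .
$$

Since $r_ie^{d_i}=(e^{d_i}-1)/d_i\ge1$, this proves (3.8).

*Step 2: proof of (3.9).* Fix $\Delta>0$, and let $\mu_jx-d_j$ be a supporting line of $\Psi_j$ at $\bar\tau_j/\Delta$. Then

$$
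f(\bar{\boldsymbol\tau},\Delta)=\sum_j\mu_j\bar\tau_j+\Delta\Big(1-\sum_jd_j\Big).
$$

As the supporting lines vary, the numbers $1-\sum_jd_j$ form the subdifferential of $f(\bar{\boldsymbol\tau},\cdot)$ at $\Delta$.

If the minimum in (3.3) is attained at some $\Delta>0$, choose the lines there so that $\sum_jd_j=1$. Then (3.8) gives $\|\bar{\boldsymbol\tau}\|\le e\kappa$. Otherwise $f(\bar{\boldsymbol\tau},\cdot)$ is nondecreasing, so $\sum_jd_j\le1$ at every $\Delta>0$. In that case $f(\bar{\boldsymbol\tau},\Delta)\le e\kappa+\Delta$, and we let $\Delta\to0$.

*Step 3: comparison of powers.* Apply Theorem 3.1 with $\mathbf t=\bar{\boldsymbol\tau}$ and $\alpha'=e\kappa$, and use (2.3) and (3.4). ∎

Together, the two theorems place the infinite-dimensional problem (2.4) between two convex programs:

$$
\max_{\|\mathbf t\|\le\alpha}\sum_ia_i\underline\gamma_i(t_i)\ \le\ \Pi^*(\alpha)\ \le\ \max_{\|\mathbf t\|\le e\kappa}\sum_ia_i\gamma_i(t_i). \tag{3.10}
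$$

We shall also use the simpler consequence

$$
\sum_jF_j(\bar\tau_j)\le1. \tag{3.11}
$$

To see this, note that $e\kappa<1/2$, so the minimizing $\Delta$ is below $1/2$. Since $\Delta\Psi_j(t/\Delta)$ is nonincreasing in $\Delta$, (3.9) gives $\sum_j\Psi_j(2\bar\tau_j)\le1$. In (3.1), the argument $x=2\bar\tau_j$ corresponds to $u=x/\{1+\Psi_j(x)\}\ge\bar\tau_j$. Hence $\Psi_j(2\bar\tau_j)\ge F_j(u)\ge F_j(\bar\tau_j)$.

The next result is proved in Appendix C. It shows that (3.8) describes the attainable mean thresholds almost exactly, for every planning model, when the thresholds are small relative to $\alpha$.

**Proposition 3.1.** *(a) Suppose that $\mathbf t\geq0$ satisfies all the inequalities (3.8) with $\alpha$ in place of $\kappa$, and that $\max_jt_j\le\eta\alpha$ for some $\eta<1$. Then some $\mathbf D\in\mathcal D_\alpha$ has $\bar\tau_i\ge(1-\eta)t_i$ for every $i$.*

*(b) For every $c\in(0,1)$ there are a planning model and a procedure in $\mathcal D_\alpha$ with $\|\bar{\boldsymbol\tau}\|=(1-c)e\alpha$.*

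Since $\kappa/\alpha\to1$ as $\alpha\to0$, the constant $e$ in (3.9) cannot be reduced.

**Remark 3.1 (at least one true discovery).** Let $h_j$ indicate that hypothesis $j$ is false. Generate $p_j$ from a uniform $U_j$, as $U_j$ if $h_j=0$ and as $\gamma_j^{-1}(U_j)\le U_j$ if $h_j=1$. The events $\{h_iD_i=1\}$ are increasing in the independent variables $h_j$ and $-U_j$. Such events are positively correlated (Harris, 1960), so

$$
\Pi_{any}(\mathbf D)\le1-\prod_i\{1-\rho_i\gamma_i(\bar\tau_i)\}=\mathbb P(h_i=1\text{ and }p_i\le\bar\tau_i\text{ for some }i).
$$

Use (3.6) with $\mathbf t=\bar{\boldsymbol\tau}$, the minimizing $\Delta$, and $\alpha'=(1+1/\epsilon)e\kappa$, assumed below one. Both $b_i$ and $\mathbb EH$ are at most $e\kappa$. So the increasing event $\{H\le e\kappa/\epsilon\}$ has probability at least $1-\epsilon$, and on it $T_i\ge\bar\tau_i$ for all $i$. By Harris's inequality again, the rule attains at least $(1-\epsilon)\Pi_{any}(\mathbf D)$.

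**Remark 3.2 (correlated endpoints).** Consider jointly normal statistics with fixed planning means, which can be split into $L$ classes with independence within each class. An example is $L$ correlated endpoints measured in each of many disjoint populations. Setting the $p$-values outside one class to zero turns any weakly monotone level $\alpha$ procedure into a member of $\mathcal D_\alpha$ for that class, with no loss of power. Apply Theorem 3.2 to each class and take the union of the $L$ rules. The power comparison then holds at level $Le\kappa$, whatever the correlations between classes.

### 3.3 Approaching the optimum at the nominal level

A constant factor in the level can have a large effect on the power of only a bounded number of hypotheses. This reduces (2.4), to any accuracy, to a problem of bounded dimension together with (3.5).

**Theorem 3.3.** *Consider the normal means problem, and fix $\alpha$ and $\epsilon\in(0,1/2)$. There are an integer $m$ and a finite list of procedures for at most $m$ hypotheses, depending only on $\alpha$ and $\epsilon$, with the following property. For every $K$, every planning model and every $\mathbf D\in\mathcal D_\alpha$, some $\mathbf D'\in\mathcal D_\alpha$ satisfies*

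$$
\mathrm{pow}_i(\mathbf D')\ge\mathrm{pow}_i(\mathbf D)-\epsilon\qquad\text{for every }i,
$$

*and $\mathbf D'$ tests at most $m$ hypotheses by a procedure from the list and the others by a rule (3.6).*

*A procedure in $\mathcal D_\alpha$ with $\Pi\ge\Pi^*(\alpha)-\epsilon$ can be found by solving $O(K^m)$ instances of (3.5) and searching the list once for each.*

*Proof.* Put

$$
\eta=\epsilon/2,\qquad\alpha'=\eta\alpha/5,\qquad A=e\kappa/\alpha',
$$

$$
z_0=(\log A)/\epsilon,\qquad t_0=\bar\Phi(z_0),\qquad\theta_0=z(t_0/A)+z(\epsilon).
$$

Given $\mathbf D$, let $S=\{i:\bar\tau_i>t_0,\ \theta_i<\theta_0\}$. For $i\in S$ we have $F_i(\bar\tau_i)\ge\bar\Phi(z_0+\theta_0)$, whatever the value of $\rho_i$. By (3.11),

$$
|S|\le m=\lceil1/\bar\Phi(z_0+\theta_0)\rceil .
$$

*The hypotheses outside $S$.* Test these by (3.6) at level $\alpha'$, with targets $\bar\tau_i/A$. The targets are feasible by (3.9). If $0<\bar\tau_i\le t_0$, then (2.1) gives

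$$
z(\bar\tau_i/A)-z(\bar\tau_i)\le(\log A)/z_0=\epsilon,
$$

so $\gamma_i(\bar\tau_i/A)\ge\gamma_i(\bar\tau_i)-\epsilon$. This is trivial if $\bar\tau_i=0$. If $\bar\tau_i>t_0$, then $\theta_i\ge\theta_0$, and so $\gamma_i(\bar\tau_i/A)\ge1-\epsilon$. Since $\bar\tau_i/A\le\epsilon$, inequalities (2.3) and (3.4) give, in all cases,

$$
\underline\gamma_i(\bar\tau_i/A)\ge\mathrm{pow}_i(\mathbf D)-\epsilon\qquad(i\notin S). \tag{3.12}
$$

*The hypotheses in $S$.* Apply $\mathbf D$ with the $p$-values outside $S$ set to zero, and multiply its thresholds by $1-\eta$. By Lemma 3.2(b), the resulting procedure has level $\alpha-\alpha'$. By monotonicity and concavity, it loses at most $\eta$ in each power.

Next, round every $p$-value up to the grid $\{1/M,\ldots,1\}$ before applying this procedure. Rounding preserves monotonicity and cannot increase the FWER. It changes decision $i$ only in grid cells on which that decision is not constant. By monotonicity, each chain of cells in the direction $(1,\ldots,1)$ contains at most one such cell. There are at most $|S|M^{|S|-1}$ chains, so these cells have total volume at most $m/M$.

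The joint density of the $p$-values in $S$ has squared $L^2$ norm at most $e^{m\theta_0^2}$. By the Cauchy–Schwarz inequality, rounding costs at most $(me^{m\theta_0^2}/M)^{1/2}$ in each power. Choose $M$ to make this at most $\eta$. Let the list consist of all weakly monotone procedures on this grid, for at most $m$ hypotheses, that satisfy (2.2) at level $\alpha-\alpha'$.

The union of the two parts is weakly monotone and has level $\alpha$. This proves the first claim.

For the second claim, consider each set $S$ of size at most $m$. Add the largest contribution to $\Pi$ of a listed procedure on $S$ to the value of (3.5) on the complement of $S$. Choose $S$ to maximize this sum. By Theorem 3.1, the corresponding procedure attains at least the sum. By (3.12) and the construction above, the maximal sum is at least $\Pi(\mathbf D)-\epsilon$ for every $\mathbf D\in\mathcal D_\alpha$. ∎

### 3.4 Power objectives that result in existing procedures

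For $\Pi_1$ we have $\Psi_j(x)=x$, so $\|\mathbf t\|=\sum_jt_j$, and (3.6) with $\Delta=0$ is the weighted Bonferroni procedure. The pair $(1,0)$ is admissible, and (3.8) gives $\sum_j\bar\tau_j\le\kappa$. Thus Spjøtvoll's optimal weights at level $\kappa$ are at least as good for $\Pi_1$ as any weakly monotone procedure at level $\alpha$.

For exchangeable hypotheses and equal targets, (3.6) becomes (1.1), and

$$
\|(t,\ldots,t)\|=t\min_{0<u\le1}\frac{1+(K-1)F(u)}{u}. \tag{3.13}
$$

If the competing procedures are *symmetric*, that is, equivariant under permutations of the hypotheses, then no planning model is needed. For hypothesis $i$, let $s_1\le\cdots\le s_{K-1}$ be the ordered values of $1-p_j$ for $j\ne i$. Put $s_K=1$ and

$$
\hat K_i=\min_{1\le k\le K}k/s_k\in[1,K].
$$

This estimator is related to those of Hochberg and Benjamini (1990). It is a version of the min-Storey estimator, which Gao and Roquain (2026) study for adaptive false discovery rate control. Consider the rule

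$$
\text{reject hypothesis }i\quad\text{if}\quad p_i\le\frac{6\alpha'}{\pi^2\hat K_i}. \tag{3.14}
$$

**Theorem 3.4.** *Rule (3.14) belongs to $\mathcal D_{\alpha'}$. With $\alpha'=2\pi^2\kappa/3$ it rejects, for every vector of $p$-values, every hypothesis that is rejected by some symmetric procedure in $\mathcal D_\alpha$.*

The proof is in Appendix D. Under arbitrary dependence, Gordon and Salzman (2008) show that Holm's procedure dominates all monotone step-down procedures. Theorem 3.4 is a counterpart under independence, with no stepwise restriction and with a constant factor in the level. It also shows that choosing the symmetric procedure after seeing the data leaves the FWER below $6.6\kappa$, for every $K$.

## 4 Numerical examples

We take exchangeable normal means with $\theta=3$ and $\alpha=0.025$, as in § 1.1. Table 1 evaluates our bounds directly, without simulation.

The lower bounds come from Theorem 3.1 and (3.13). For $\rho=1$, the upper bound combines (3.10) with $\bar\tau_i\le\alpha$. For $\rho=1/2$, it uses (3.8) with the admissible pair $(1/2,0)$, which gives $K^{-1}\sum_i\bar\tau_i\le2\kappa/K$. The upper bounds cover asymmetric procedures too.

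*Table 1: Average power, rounded to two decimals.*

| $\rho$ | $K$ | Bonferroni | $u$ | Rule (1.1), lower bound | All of $\mathcal D_\alpha$, upper bound |
|---|---|---|---|---|---|
| 1 | 10 | 0.58 | 0.82 | 0.81 | 0.85 |
| 1 | 100 | 0.32 | 0.60 | 0.77 | 0.85 |
| 1 | 1000 | 0.15 | 0.35 | 0.70 | 0.82 |
| 1/2 | 10 | 0.58 | 0.85 | 0.65 | 0.67 |
| 1/2 | 100 | 0.32 | 0.60 | 0.38 | 0.39 |
| 1/2 | 1000 | 0.15 | 0.40 | 0.19 | 0.19 |

All entries refer to the same level $\alpha$. In every row, the simple rule secures most of the largest possible gain over Bonferroni.

## 5 Optimal design

Consider the normal means problem with $\theta_i^2=n_i\delta_i^2$, where $n_i$ is the sample size of population $i$ and $\delta_i>0$ is its standardized effect. We treat sample sizes as real numbers. Fix the priors $\rho_i$ and target powers $q_i\in(0,1-\alpha]$.

Let $N^*$ be the infimum of $\sum_in_i$ over all allocations and all $\mathbf D\in\mathcal D_\alpha$ that meet the targets. Let $\tilde N$ be the value of the finite-dimensional problem

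$$
\inf\sum_in_i\quad\text{subject to}\quad\|\mathbf t\|\le\alpha,\qquad t_i=\bar\Phi\{\theta_i-\Phi^{-1}(q_i)\}, \tag{5.1}
$$

where the norm is computed at the effects $\theta_i$. Put $W=\sum_i\delta_i^{-2}$ and $C=e\kappa/\alpha$.

**Theorem 5.1.** *Suppose some procedure in $\mathcal D_\alpha$ meets the targets with sample sizes $n_i$. Then a rule (3.6), at the same level $\alpha$, meets them with sample sizes $n_i+4(\log C)/\delta_i^2$. Moreover,*

$$
N^*\le\tilde N\le N^*+4W\log C.
$$

For $\alpha=0.025$ the constant $4\log C$ is about $4.2$, whatever the value of $K$.

*Proof.* If $\|\mathbf t\|\le\alpha$, then $t_i\le b_i\le\alpha$. By Theorem 3.1 and (3.4), every feasible point of (5.1) yields a rule that meets the targets. Hence $N^*\le\tilde N$.

Conversely, suppose that $\mathbf D$ meets the targets, and define $t_i$ as in (5.1). By (2.3), $t_i\le\bar\tau_i\le\alpha$, so $\|\mathbf t/C\|\le\alpha$ by (3.9).

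Put $z_i=z(t_i)$ and $g_i=z(t_i/C)-z_i$. Since $\Phi^{-1}(q_i)\le z(\alpha)\le z_i$, we have $\theta_i\le2z_i$. By (2.1),

$$
(\theta_i+g_i)^2-\theta_i^2\le2\{(z_i+g_i)^2-z_i^2\}\le4\log C .
$$

With the enlarged sample sizes, the effects are therefore at least $\theta_i+g_i$. The thresholds required in (5.1) are then at most $t_i/C$.

Larger effects increase each $G_j$. By (3.2) this shrinks the set of admissible pairs, so neither $\Psi_j$ nor the norm increases. The enlarged allocation is thus feasible in (5.1), which proves both claims. ∎

The next proposition, proved in Appendix E, gives the size of $N^*$. Let $\omega_i=\delta_i^{-2}/W$, and let $\mathcal H=\sum_i\omega_i\log(1/\omega_i)$ be the entropy of these shares. For equal effects, $\mathcal H=\log K$.

**Proposition 5.1.** *If $\rho_i=1$ and $q_i\in[1/2,1-\alpha]$ for all $i$, then*

$$
\sqrt{N^*/W}=\sqrt{\mathcal H/2}+O(1).
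$$

*Any weighted Bonferroni design that meets the targets has total size $N$ with $\sqrt{N/W}\ge\sqrt{2\mathcal H}-O(1)$. The $O(1)$ terms are bounded in terms of $\alpha$ alone.*

As $\mathcal H$ grows, the additive term in Theorem 5.1 becomes negligible relative to $N^*$. In this setting, where all the null hypotheses are false, the design (5.1) is asymptotically optimal. In the limit it needs at most a quarter of the sample size of any weighted Bonferroni design.

## 6 Discussion

For independent $p$-values, weak monotonicity makes the optimal testing problem tractable for every $K$. Up to a constant factor in the level, the decision on one hypothesis need only depend on the others through a weighted count of large $p$-values. The weights, the cutoffs and the sample sizes all come from the norm (3.3). The upper bounds can also be used by themselves, to measure how much a trial could gain by replacing Hommel's procedure or a bottom-up procedure with any other weakly monotone one.

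We have not found the exact optimizer of (2.4). For $K=2$, the exact solution of Heller et al. (2023) should be preferred. The constants in Theorem 3.3 are very large, so that theorem describes the structure and complexity of the problem, while (3.6) is the rule intended for use. Randomized procedures must be excluded, because rejecting everything with probability $\alpha$ controls the FWER but violates Lemma 3.2. Finally, dependence is covered only through Remark 3.2. It would be useful to have an analogue of the norm for treatments that share a control group.

## Appendix A: Proof of Lemma 3.1

Drop the index $j$. Concavity gives $G(v)\ge v$, so $F(u)\le u$. With $x=u/G(1-u)>0$, we have $\Psi(x)/x=F(u)/u\in[0,1]$, and this ratio tends to one as $u\to1$.

Multiplying $\Psi(x)\ge\mu x-d$ by $G(1-u)$ shows that it is equivalent to (3.2) at $u$, with equality in one exactly when there is equality in the other. At $u=1$, (3.2) is automatic.

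For convexity, fix $u_0\in(0,1)$ and take a line $a+gv\ge G(v)$ that touches $G$ at $v=1-u_0$. Then $a,g\ge0$ and $a+g\ge1$. The pair defined by $\mu=g/(a+g)$ and $1-d=1/(a+g)$ satisfies (3.2), with equality at $u_0$. So the continuous function $\Psi$ has a supporting line at every $x>0$, and is convex. ∎

## Appendix B: Proof of Lemma 3.2

We use decoupling by a random bipartition, a standard device (de la Peña and Giné, 1999). Build all the vectors $\mathbf U^I$ from the same uniforms, and let $V_I=\sum_{i\in I}D_i(\mathbf U^I)$.

*(a)* We use induction on $|I|$. The claim holds for $|I|\le1$ because $\alpha\le\kappa$.

For larger $I$, assign each element independently to $J$ or $J'$ with equal probability. By monotonicity, $D_i(\mathbf U^I)\le D_i(\mathbf U^J)$ for $i\in J$, and likewise for $J'$. Given the partition, $V_J$ and $V_{J'}$ are independent. Their product vanishes unless both sets are proper subsets of $I$. An ordered pair of distinct indices falls in $J\times J'$ with probability $1/4$. The induction hypothesis therefore gives

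$$
\tfrac14\,\mathbb E\{V_I(V_I-1)\}\le\mathbb E(V_JV_{J'})\le\kappa^2 .
$$

Since $V\le\mathbb I(V\ge1)+V(V-1)/2$ for every integer $V\geq0$, we obtain $\mathbb EV_I\le\alpha+2\kappa^2=\kappa$.

*(b)* The new procedure is weakly monotone. Let $V_I'$ be its number of rejections in $I$ at $\mathbf U^I$. For $i\in I$, let

$$
E_i=\{(1-\eta)\tau_i(\mathbf U^I_{-i})<U_i<\tau_i(\mathbf U^I_{-i})\}.
$$

If $E_i$ occurs and $\mathbf D$ rejects no other hypothesis in $I$, then almost surely $V_I=1$ and $V_I'=0$. These events are disjoint for different $i$, and $\sum_i\mathbb P(E_i)=\eta\mathbb EV_I$. Hence

$$
\mathbb P(V_I'\ge1)\le\mathbb P(V_I\ge1)-\eta\mathbb EV_I+\sum_{i,j\in I,\ i\ne j}\mathbb P\{E_i,\ D_j(\mathbf U^I)=1\}.
$$

Fix a partition with $i\in J$ and $j\in J'$. Bound $D_j(\mathbf U^I)$ by $D_j(\mathbf U^{J'})$, integrate over $U_i$, and then bound $\tau_i(\mathbf U^I_{-i})$ by $\tau_i(\mathbf U^J_{-i})$. This gives

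$$
\mathbb P\{E_i,\ D_j(\mathbf U^I)=1\}\le\eta\,\mathbb ED_i(\mathbf U^J)\,\mathbb ED_j(\mathbf U^{J'}).
$$

By part (a), the sum over $J\times J'$ is at most $\eta\kappa^2$. Averaging over partitions bounds the full sum by $4\eta\kappa^2$. Since $\mathbb EV_I\ge\mathbb P(V_I\ge1)$,

$$
\mathbb P(V_I'\ge1)\le(1-\eta)\alpha+4\eta\kappa^2 .
$$

Finally, $\kappa<1/7$ implies $5\kappa^2\le\kappa-2\kappa^2=\alpha$. The right side is therefore at most $\alpha-\eta\alpha/5$. ∎

## Appendix C: Proof of Proposition 3.1

For $u_1,\ldots,u_K\in[0,1)$, consider the weakly monotone rule

$$
\text{reject hypothesis }i\quad\text{if}\quad p_i\le e\alpha u_i(1-u_i)\ \text{ and }\ p_j\le1-u_j\text{ for all }j\ne i. \tag{C.1}
$$

With $s=\sum_{i\in I}u_i$, its expected number of false rejections at $\mathbf U^I$ is

$$
e\alpha s\prod_{j\in I}(1-u_j)\le e\alpha se^{-s}\le\alpha .
$$

So the rule belongs to $\mathcal D_\alpha$.

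*(a)* Let $y$ maximize the concave function $\log y-\sum_j\Psi_j(yt_j)$ on $(0,1/\alpha]$. Put $x_j=yt_j\le\eta$, and let $u_j\le x_j$ correspond to $x_j$ in (3.1). The mean threshold of (C.1) is

$$
\bar\tau_i=e\alpha(1-u_i)\,x_i\prod_j\frac1{1+\Psi_j(x_j)}
\ge(1-\eta)\,t_i\cdot\alpha y\exp\Big\{1-\sum_j\Psi_j(x_j)\Big\}.
$$

It remains to show that the factor after $(1-\eta)t_i$ is at least one.

If $y<1/\alpha$, optimality provides supporting lines at the $x_j$ with $\sum_j\mu_jx_j=1$. Then $1-\sum_j\Psi_j(x_j)=\sum_jd_j$. By hypothesis, $\alpha y\exp(\sum_jd_j)\ge y\sum_j\mu_jt_j=1$.

If $y=1/\alpha$, there are supporting lines with $\sum_j\mu_jx_j\le1$. Then $\sum_j\Psi_j(x_j)\le1$, and the factor is again at least one.

*(b)* Take $K\ge1/c$ and $\rho_j=1$, with each $p_j$ uniform on $[0,1-c]$. Rule (C.1) with $u_j=c$ has $\bar\tau_i=e\alpha c(1-c)$. Here $F(u)=(u-c)_+/(1-c)$. Because $Kc\ge1$, the minimum in (3.13) is $1/c$, attained at $u=c$. So $\|\bar{\boldsymbol\tau}\|=(1-c)e\alpha$. ∎

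## Appendix D: Proof of Theorem 3.4

*Validity.* The rule is weakly monotone. Let $|I|=n$ and $i\in I$, and let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit-rate Poisson process. At $\mathbf U^I$ we have $s_k=1$ for $k\ge n$. The vector $(s_1,\ldots,s_n)$ has the law of $(\Gamma_k/\Gamma_n)_{k\le n}$, which is independent of $\Gamma_n$. Therefore

$$
n\,\mathbb E(1/\hat K_i)=\mathbb E\max_{k\le n}\Gamma_k/k\le\mathbb E\sup_k\Gamma_k/k .
$$

The event $\{\sup_k\Gamma_k/k\le x\}$ says that independent Poisson$(x)$ counts $\xi_l$ satisfy $\xi_1+\cdots+\xi_k\ge k$ for all $k$. This is the survival event of a Galton–Watson process with that offspring law. Its extinction probability $\zeta(x)$ equals one for $x\le1$. For $x>1$ it is the solution in $(0,1)$ of $x=-\log\zeta/(1-\zeta)$. Hence

$$
\mathbb E\sup_k\Gamma_k/k=\int_0^\infty\zeta(x)\,dx=\int_0^1\frac{-\log\zeta}{1-\zeta}\,d\zeta=\frac{\pi^2}6 .
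$$

The expected number of false rejections of (3.14) is thus at most $\alpha'$.

*Domination.* A symmetric $\mathbf D\in\mathcal D_\alpha$ has a common symmetric threshold function $\tau$. Fix $\mathbf p$ and $i$, and put $l=\lfloor\hat K_i/2\rfloor\le K-1$. Lemma 3.2(a) with $|I|=l+1$ gives

$$
(l+1)\,\mathbb E\tau(U_1,\ldots,U_l,0,\ldots,0)\le\kappa .
$$

Consider the event that the $k$th smallest of $1-U_1,\ldots,1-U_l$ exceeds $k/\hat K_i$ for every $k\le l$. By the equality of Simes (1986) for independent uniforms, it has probability $1-l/\hat K_i\ge1/2$.

Since $s_k\le k/\hat K_i$, symmetry and monotonicity give $\tau(U_1,\ldots,U_l,0,\ldots,0)\ge\tau(\mathbf p_{-i})$ on this event. As $l+1\ge\hat K_i/2$, we conclude that $\tau(\mathbf p_{-i})\le4\kappa/\hat K_i$. This is the threshold of (3.14) at $\alpha'=2\pi^2\kappa/3$. ∎

## Appendix E: Proof of Proposition 5.1

For any allocation with total size $N$, we have $N/W=\sum_i\omega_i\theta_i^2$. Also $F_i(u)=\bar\Phi\{z(u)+\theta_i\}$.

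*Lower bounds.* Power at least $1/2$ forces $\bar\tau_i\ge\bar\Phi(\theta_i)$. By (3.11), $\sum_i\bar\Phi(2\theta_i)\le1$. Gibbs' inequality then gives

$$
\sum_i\omega_i\log\{1/\bar\Phi(2\theta_i)\}\ge\mathcal H .
$$

For $x\ge0$ we have $\bar\Phi(x)\ge\Phi'(x+1)$, and so $\log\{1/\bar\Phi(x)\}\le(x+1)^2/2+1$. By Minkowski's inequality,

$$
2\sqrt{N/W}+1\ge\sqrt{2(\mathcal H-1)_+}\,.
$$

A weighted Bonferroni design needs $\sum_i\bar\Phi(\theta_i)\le\alpha$. The same argument gives $\sqrt{N/W}+1\ge\sqrt{2(\mathcal H-1)_+}$.

*Upper bound.* Put

$$
y_i=\sqrt{\tfrac12\log(1/\omega_i)},\qquad\Delta=\alpha/2,\qquad t_i=\Delta\bar\Phi(y_i),\qquad\theta_i=z(t_i)+\Phi^{-1}(q_i)\ge y_i .
$$

The cutoff $u_i$ corresponding to $t_i/\Delta$ is at most $\bar\Phi(y_i)$. Hence $F_i(u_i)\le\bar\Phi(2y_i)\le\omega_i/2$, and $\Psi_i(t_i/\Delta)\le\omega_i$. It follows that $f(\mathbf t,\Delta)\le\alpha$, so the allocation is feasible in (5.1).

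By (2.1), $\theta_i\le y_i+\sqrt{2\log(2/\alpha)}+z(\alpha)$. Minkowski's inequality gives

$$
\sqrt{N^*/W}\le\sqrt{\mathcal H/2}+\sqrt{2\log(2/\alpha)}+z(\alpha).\qquad∎
$$
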